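\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\hs}{\hat\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Counting expanding Ricci solitons with a given asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the multiple warped product expanding gradient Ricci solitons on $\R^2\times M_2\times\cdots\times M_r$ with a prescribed asymptotic cone, where the $M_i$ are closed Einstein manifolds. Suppose the $M_i$ have positive scalar curvature, and either $r=2$ or all $\dim M_i\ge5$. Then there are exactly two, one or no such solitons, according as the slope of the circle factor is below, at or above a threshold. The number $5$ cannot be lowered. If the $M_i$ have nonpositive scalar curvature, every cone occurs exactly once.
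\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

In \cite{BDGW}, Buzano, Dancer, Gallaugher and Wang obtained an $r$-parameter family of complete expanding gradient Ricci solitons with conical asymptotics on $\R^2\times M_2\times\cdots\times M_r$, for closed Einstein manifolds $M_i$ of positive scalar curvature. The possible limiting cones also depend on $r$ parameters. Their theorem does not say which of these cones occur, or how often. These two questions are the subject of the present paper.

An expanding gradient Ricci soliton, or \emph{expander}, consists of a metric $\bar g$ and a function $u$ which, after scaling, satisfy
\[
{\rm Ric}(\bar g)+{\rm Hess}\,u+\bar g=0 .
\]
Let $(M_1,h_1)$ be the circle of length $2\pi$. For $2\le i\le r$ let $(M_i,h_i)$ be closed of dimension $d_i$, with ${\rm Ric}(h_i)=\lambda_ih_i$. As in \cite{BDGW}, we consider smooth expanders on $\R^2\times M_2\times\cdots\times M_r$ of the form
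\begin{equation}\label{metric}
\bar g=dt^2+\sum_{i=1}^r g_i(t)^2h_i,\qquad u=u(t),
\end{equation}
where the circle collapses at $t=0$. We call such an expander \emph{conical}, with \emph{slopes} $\sigma=(\sigma_1,\dots,\sigma_r)\in(0,\infty)^r$, if it is complete and $g_i(t)/t\to\sigma_i$ for every $i$. Let $\N(\sigma)$ be the number of conical expanders (\ref{metric}) with slopes $\sigma$, where $u$ is taken up to an additive constant. We write $\ts=(\sigma_2,\dots,\sigma_r)$.

Existence and uniqueness of an expander with a given cone are known under curvature positivity \cite{De} and in the K\"ahler setting \cite{CD}, and in dimension four there is the degree theory of Bamler and Chen \cite{BC}. For warped products, the closest earlier results are the following. Nienhaus and Wink \cite{NW} extended the construction of \cite{BDGW} to arbitrary Einstein constants. They also showed that every cone occurs when the collapsing sphere has dimension at least two and the other factors are Ricci-flat. Rajan \cite{Raj} proved that on $\R^2\times S^2$ the map from initial data to slopes is proper and has degree zero. This signed count determines neither the image of the map nor the number of preimages. Angenent and Knopf \cite{AK} found cones with arbitrarily many expanders on $\R^{p+1}\times S^q$, for $p,q\ge2$ and $p+q\le8$.

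Our main result (Theorem \ref{main}) computes $\N$ for the family of \cite{BDGW} when $r=2$, and for every $r$ when all $d_i\ge5$. In these cases there is a smooth positive function $\Theta$ such that
\begin{equation}\label{count}
\N(\sigma)=\begin{cases}2&\text{if }\sigma_1<\Theta(\ts),\\ 1&\text{if }\sigma_1=\Theta(\ts),\\ 0&\text{if }\sigma_1>\Theta(\ts).\end{cases}
\end{equation}
The dimension bound is optimal: if $r=3$ and $d_2+d_3\le8$, then $\N$ is unbounded (Theorem \ref{many}).

Two further results need no assumption on dimensions. If some $\lambda_i$ is positive and $\tau=\max\lambda_i/\sigma_i^2$, then $\N=0$ for $\sigma_1\ge2/\tau$, while $\N\ge2$ below a threshold that is asymptotic to $2/\tau$ as $\tau\to\infty$ (Theorem \ref{general}). If no $\lambda_i$ is positive, then $\N\equiv1$ (Theorem \ref{nonpos}). All our counts are within the class (\ref{metric}).

Formula (\ref{count}) is the soliton analogue of the observation of Hawking and Page \cite{HP} that there are two, one or no AdS--Schwarzschild metrics of a given temperature. Their metrics are explicit and ours are not, but the analogy guides the proof. We regard $1/\sigma_1$ as a temperature and the weighted volume of the zero section as a horizon area. For fixed $\ts$ we show that the area parametrises the solitons, and that every critical point of the temperature is a nondegenerate minimum. Computing the direction of a turning point from the linearised equation is a classical strategy for semilinear problems (cf.\ \cite{CR}).

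\section{\bf Background on multiple warped product expanders}

Until further notice the $\lambda_i$ have arbitrary signs. Set $d_1=1$, $\lambda_1=0$, $n=\sum_{i\ge1}d_i$, and
\[
q_i=\log g_i,\quad p_i=\dot q_i,\quad y_i=\lambda_i/g_i^2,\quad a_i=1+y_i,\quad \rho_i^2=g_i^2+\lambda_i .
\]
The letters $q,p,y,a$ without index denote vectors with components $i=2,\dots,r$. We multiply such vectors componentwise and put $\ip\alpha\beta=\sum_{i\ge2}d_i\alpha_i\beta_i$. A vector also acts as a diagonal operator, and $\alpha\otimes\beta$ is the operator $\eta\mapsto\ip\beta\eta\alpha$. A subscript $0$ denotes the value at $t=0$.

Let $v=-u+{\rm const}$, and put
\[
b=v+\sum_{i\ge2}d_iq_i,\qquad V=g_1e^b,\qquad \xi=\dot V/V,\qquad U=2v+\sum_{i\ge2}d_ia_i .
\]
For a suitable choice of the constant in $v$, the soliton equations and their conservation law (see \cite[\S1]{BDGW}) read
\begin{gather}
\dot p_i+\xi p_i=a_i\quad(1\le i\le r),\qquad \dot\xi=1-p_1^2-|p|^2,\label{sol1}\\
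\ddot v+\xi\dot v=2v,\qquad \xi^2-p_1^2-|p|^2=U.\label{sol2}
\end{gather}
Smoothness requires $g_1(0)=0$, $\dot g_1(0)=1$, $p_0=0$ and $\dot v(0)=0$. For any $v_0\in\R$ and $g_2(0),\dots,g_r(0)>0$ there is a smooth solution near $t=0$ (\cite{Buz}; see also \cite[\S1]{NW}). Note that $\ddot v(0)=v_0$. Let
\[
\Pp=\{v_0>0,\ a_i(0)>0\text{ for }2\le i\le r\}.
\]
This is an open $r$-cell with coordinates $(b_0,q_0)$. Completeness for data in $\Pp$ is known \cite{BDGW,NW}. We include the short argument.

\begin{lemma}\label{basic}
The data of a conical expander lie in $\Pp$. For data in $\Pp$ the solution exists for all $t$, and $p_i,a_i,\dot v,\ddot v>0$ for $t>0$. Moreover, for $1\le i\le r$, the function $\rho_i/\dot v$ is strictly decreasing and $\rho_i^2/v$ is strictly increasing.
\end{lemma}

\begin{proof}
We have $(Vp_i)^{\cdot}=Va_i$, $\dot a_i=-2y_ip_i$ and $(V\dot v)^\cdot=2Vv$. If $a_i(0)\le0$, then $p_i$ and $a_i$ stay nonpositive, so $g_i$ is bounded. If $a_i(0)>0$, then $p_i>0$ and $a_i$ stays between $a_i(0)$ and $1$.

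A complete expander has scalar curvature $\bar R\ge-(n+1)$ by \cite{Ch}, so $2v_0=\bar R_0+n+1\ge0$. If $v_0=0$ and all $a_i(0)>0$, then $v\equiv0$ and $\dot V\ge Vp_1\ge\int_0^tV$. The volume then grows exponentially. This proves the first claim.

For data in $\Pp$, the functions $\dot v$ and $p_i$ are positive and less than $\xi$. As $\dot\xi\le1$, the solution is global. With $\Delta_v=\partial_t^2+\xi\partial_t$ one computes
\begin{gather*}
\Delta_v\dot v=(1+p_1^2+|p|^2)\dot v,\qquad \Delta_v\rho_i^2=2\rho_i^2+4\dot g_i^2,\\
\Delta_v\rho_i=\bigl(1+(1+2y_i)a_i^{-2}p_i^2\bigr)\rho_i .
\end{gather*}
Since $1+2y_i\le a_i^2$, the Wronskian $V(\dot v\dot\rho_i-\rho_i\ddot v)$ decreases from $0$. Similarly $V(v(\rho_i^2)^\cdot-\rho_i^2\dot v)$ increases from $0$. This gives the monotonicity. Finally, $\dot v=g_1\cdot(\dot v/g_1)$ has positive derivative.
\end{proof}

In particular $\dot v^2<\xi\dot v<2v$ for $t>0$. From now on the data lie in $\Pp$. Then $\theta=\dot b$ is positive, and we use $b$ as independent variable, writing a prime for $d/db$. Put
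\begin{gather*}
m=q',\qquad \ell=a/U,\qquad x=\sum_{i\ge2}d_im_i,\qquad F=\theta^2,\\
\phi=F/U,\qquad\chi=\log(g_1/\theta).
\end{gather*}
The entries of $m$ and $\ell$ are positive, $x=1-v'<1$, and $\sum d_i\ell_i<1$. Equations (\ref{sol1})--(\ref{sol2}) give $\dot\theta=\theta p_1-|p|^2$ and $U=\theta^2+2\theta p_1-|p|^2$. Hence
\begin{equation}\label{bsys}
\begin{gathered}
Fm'=a-Um,\qquad F'=U-(1+|m|^2)F,\\
U'=2-2\ip am,\qquad\chi'=|m|^2,
\end{gathered}
\end{equation}
with $F_0=0$, $m_0=\ell_0$ and $e^{\chi_0}=2/U_0$. Next let
\[
E=\tfrac12e^{b-b_0+\chi},\qquad\Pi=EF,\qquad\Omega=e^{-b_0}Vp_1 .
\]
Then $\Pi_0=0$, $\Pi_0'=\Omega_0=1$, $\phi=\Pi/\Pi'$, and
\begin{equation}\label{Pi}
\begin{gathered}
E'=(1+|m|^2)E,\qquad\Pi'=EU=\Omega+(1-|m|^2)\Pi,\\
(\Pi m)'=Ea=\Pi'\ell,\qquad\Omega'=2E.
\end{gathered}
\end{equation}
Thus $m$ is an average of earlier values of $\ell$.

\begin{prop}\label{smooth}
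Each point of $\Pp$ determines exactly one expander. It is conical, and $\sigma:\Pp\to(0,\infty)^r$ is smooth. As $b\to\infty$,
\[
U\sim F\sim2b\sim2v\sim t^2,\qquad\dot v\sim t,\qquad m,\,y=O(1/b),\qquad\chi\to\log\sigma_1 .
\]
Under a variation of the data, the derivatives $\delta q,\delta m,\delta F,\delta\chi$ at fixed $b$ are bounded, locally uniformly on $\Pp$. Moreover $\delta q\to\delta\log\ts$ and $\delta\chi\to\delta\log\sigma_1$.
\end{prop}

\begin{proof}
Near $b_0$, the function $m$ is a fixed point of $m\mapsto\int_{b_0}^bEa\big/\int_{b_0}^bEU$, where $q$ and $E$ are obtained from $m$ by integration. This map is a contraction near the constant $\ell_0$. That holds both for continuous functions on a short interval and for bounded holomorphic functions on a small disc about $b_0$. So the solution is unique. It is analytic in $b$ and the data, and it extends slightly beyond $b_0$.

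By Lemma \ref{basic}, $v\to\infty$ and $y=O(1/U)$. Hence $\ell\to0$, $m\to0$, $U'\to2$ and $F/U\to1$. Put $Z_1=F-U$ and $Z_i=U(Um_i-1)$ for $i\ge2$. Then
\[
Z_i'=-\Bigl(\frac UF-\frac{2U'}U\Bigr)Z_i+U'+\frac{U^2y_i}F,\qquad Z_1'=-Z_1-F|m|^2-U',
\]
so $Z$ is bounded. With $X=(q-\frac12\log U,\chi)$, system (\ref{bsys}) takes the form
\[
\frac{dX}{dU}=\frac{f_1(1/U,X,Z)}{U^2},\qquad\frac{dZ}{dU}=-\frac Z2+f_2(X)+\frac{f_3(1/U,X,Z)}U,
\]
where the $f_j$ are smooth near $1/U=0$. Along our solution $X'=O(U^{-2})$, so $X$ converges. Since $\dot b=\sqrt F\sim\sqrt{2b}$, we have $t^2\sim2b$. The stated asymptotics follow, and $X\to(\log\ts,\log\sigma_1)$.

By variation of constants, solutions with nearby data stay in a fixed bounded set for large $U$. Any derivative $(X^*,Z^*)$ of $(X,Z)$ with respect to the data satisfies, by induction on its order,
\[
\frac{dX^*}{dU}=O\Bigl(\frac{1+|X^*|+|Z^*|}{U^2}\Bigr),\qquad\frac{dZ^*}{dU}+\frac{Z^*}2=O\Bigl(1+|X^*|+\frac{|Z^*|}U\Bigr).
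\]
Hence it is bounded and $X^*$ converges, locally uniformly. So $\sigma$ is smooth. Finally, $b=\frac12(U-\sum d_ia_i)+\sum d_iq_i$ has bounded variation $\delta b$ at fixed $U$. This gives the assertions at fixed $b$.
\end{proof}

Thus $\N(\sigma)$ is the number of preimages of $\sigma$ in $\Pp$. Setting $T=1/\sigma_1$, we obtain from (\ref{bsys})
\begin{equation}\label{T}
\log T=\log\frac{U_0}2-\int_{b_0}^\infty|m|^2\,db .
\end{equation}

\section{\bf The asymptotic cone map}

For $i\ge2$ let $\hs_i=\rho_i(0)/\sqrt{2v_0}$. These explicit quantities approximate the slopes.

\begin{lemma}\label{est}
We have $v_0<T<U_0/2$ and
\[
1<\sigma_i/\hs_i\le C\max(1,v_0^{-1/2})\qquad(i\ge2),
\]
where $C$ depends only on $n$. Moreover $\sigma_i/\hs_i\to1$ uniformly as $v_0\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} and Proposition \ref{smooth}, $\dot v/g_1$ increases from $v_0$ to $T$, and $\hs_i<\sigma_i<\rho_i(t)/\dot v(t)$. The upper bound on $T$ comes from (\ref{T}). The function $(\log\rho_i)^\cdot=p_i/a_i$ satisfies
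\begin{equation}\label{pa}
(p_i/a_i)^\cdot+\xi\,p_i/a_i=1+2y_ip_i^2/a_i^2 .
\end{equation}
If $y_i>0$, then $d_i\ge2$ and so $\xi\ge2p_i$. Hence $(p_i/a_i)^\cdot\le1$ in all cases, and $\rho_i(t)\le\rho_i(0)e^{t^2/2}$.

The mean curvature $h=\xi-\dot v$ satisfies $\dot h\le1-h^2/n$, so $h\le\sqrt n\coth(t/\sqrt n)$. At some point of $(t/2,t)$ we have $\ddot v\le2\dot v(t)/t$. Evaluating (\ref{sol2}) there gives
\begin{equation}\label{vdot}
2v_0\le(C_t+\dot v(t))\,\dot v(t),
\end{equation}
with $C_t$ depending only on $t$ and $n$. Taking $t=1$ proves the upper bound on $\sigma_i/\hs_i$. For the last claim, let $v_0\to\infty$ and then $t\to0$.
\end{proof}

If some $\lambda_i$ is positive, we write $\tau=\max_{i\ge2}\lambda_i/\sigma_i^2$. Since $\rho_i(0)^2>\lambda_i$, the lemma gives
\begin{equation}\label{tau}
\tau/2<v_0<T .
\end{equation}
For $\R^2\times S^2$ the next result is due to Rajan \cite{Raj}, by a different method.

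\begin{prop}\label{proper}
The map $\sigma:\Pp\to(0,\infty)^r$ is proper.
\end{prop}

\begin{proof}
Let $\sigma$ range over a compact set. By Lemma \ref{est}, $v_0$ and the $\rho_i(0)$ are bounded above. It suffices to bound $U_0$ above and the $\rho_i(0)$ below, because $v_0>\rho_i(0)^2/2\sigma_i^2$.

If no $\lambda_i$ is positive, $U_0$ is clearly bounded. Otherwise $\dot v(1)\ge c>0$ by (\ref{tau}) and (\ref{vdot}). Also all $\ell_i<\frac12$, so $|m|^2<\frac12$ and $\Pi'\ge1+\Pi/2$. As $V$ is increasing,
\[
d\log g_1^2=\frac{db}\Pi+\frac2V\Bigl(\int_0^tV\Bigr)dt\le d\log\frac\Pi{1+\Pi/2}+2t\,dt .
\]
Since $g_1^2/\Pi\to4/U_0$ at $t=0$, we get $g_1(1)^2\le8e/U_0$. So $T>\dot v(1)/g_1(1)\ge c'\sqrt{U_0}$, and $U_0$ is bounded.

If $\lambda_i>0$, then $\rho_i(0)^2>\lambda_i$. If $\lambda_i\le0$, then (\ref{pa}) shows that $V(p_i/a_i-p_1)$ stays negative. So $\rho_i/g_1$ decreases, and $\sigma_i/\sigma_1\le\sqrt e\,\rho_i(0)/g_1(1)$. Now $\dot g_1=\Omega e^{b_0-b}\ge e^{b_0-b}$. Moreover $b-b_0$ is bounded for $t\le1$, because $\dot v^2<2v$ and $p_j\le t\max(1,a_j(0))$ for $j\ge2$. So $g_1(1)$ is bounded below, and hence so is $\rho_i(0)$.
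\end{proof}

\begin{lemma}\label{degree}
Suppose some $\lambda_i>0$, and let $\beta$ be either $b_0$ or $-\log\max_iy_i(0)$. Then $(\beta,\log\hs):\Pp\to\R^r$ is a homeomorphism, and it is properly homotopic to $(\beta,\log\ts)$ by linear interpolation.
\end{lemma}

\begin{proof}
For fixed $\hs$ we have $g_i(0)^2=2v_0\hs_i^2-\lambda_i$, and $v_0$ ranges over $(\max\lambda_i/2\hs_i^2,\infty)$. On this interval $\beta$ increases from $-\infty$ to $\infty$. This proves the first claim.

Suppose $(1-c)\log\hs+c\log\ts$ is bounded, with $0\le c\le1$. By Lemma \ref{est}, $\hs$ is bounded above. So $v_0$ is bounded below, and Lemma \ref{est} then bounds $\hs$ below.
\end{proof}

We use the continuation principle of Leray and Schauder \cite{LS} in the following form. If a continuous map $[\alpha_1,\alpha_2]\times\R^k\to\R^k$ has compact zero set and nonzero degree on one slice, then some connected set of zeros meets both end slices.

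\begin{thm}\label{general}
Suppose some $\lambda_i>0$. Then $\N(\sigma)=0$ if $\sigma_1\ge2/\tau$. There is a positive function $\Theta_-(\ts)$ such that $\N(\sigma)\ge2$ if $\sigma_1<\Theta_-(\ts)$, and $\tau\Theta_-\to2$ as $\tau\to\infty$.
\end{thm}

\begin{proof}
The first claim is (\ref{tau}). Fix $\ts$, and consider the solitons with these slopes. Take $\beta=-\log\max y_i(0)$. By (\ref{tau}) and Proposition \ref{proper}, $\sigma_1\to0$ as $|\beta|\to\infty$. By Lemma \ref{degree}, the slice $\max y_i(0)=\sqrt\tau$ is compact and nonempty. Let $\Theta_-$ be the minimum of $\sigma_1$ on it. The continuation principle gives connected sets of solitons joining this slice to arbitrarily large $\beta$, and others joining it to arbitrarily negative $\beta$. So every $\sigma_1<\Theta_-$ occurs on both sides of the slice.

On the slice, choose $j$ with $y_j(0)=\sqrt\tau$. Then
\[
2v_0=(1+\tau^{-1/2})\lambda_j/\hs_j^2\le(1+\tau^{-1/2})\,\tau\,\sigma_j^2/\hs_j^2,\qquad 2T<2v_0+n(1+\sqrt\tau).
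\]
Together with (\ref{tau}) and Lemma \ref{est}, this shows that $2T/\tau\to1$.
\end{proof}

\section{\bf Jacobi fields and factors of nonpositive scalar curvature}

Consider a variation of the data. Let $\delta$ denote the derivative at fixed $b$, and put $\eta=\delta q$ and $s=-m'$. The initial value $q_0$ then varies by $\eta_0+m_0\,\delta b_0$. Since $\delta U=-2\ip a\eta$, linearising (\ref{bsys}) shows that $E\,\delta F+2\Pi\ip m\eta$ is constant. Evaluation at $b_0$ gives
\begin{equation}\label{dF}
E\,\delta F=-\delta b_0-2\Pi\ip m\eta .
\end{equation}
Substituting this in the linearisation of $Fm'=a-Um$, we obtain
\begin{equation}\label{jac}
L\eta:=-(\Pi\eta')'+\Pi'\sB\eta=\delta b_0\,s,\qquad\Pi'\sB=2(\Pi\,m\otimes m)'-2Ey .
\end{equation}
Explicitly, $\sB=2\ell\otimes\ell-2(m-\ell)\otimes(m-\ell)-2\ell+2/U$.

\begin{lemma}\label{decay}
If $\delta\ts=0$, then $\eta,\eta'=O(e^{-3b/4})$, and
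\begin{equation}\label{dT}
\delta\log T=\psi\,\delta b_0-2\int_{b_0}^\infty\ip s\eta\,db,\qquad\psi:=\frac2{U_0}-|\ell_0|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{smooth}, $\eta\to0$, $\phi\to1$, $\sB=O(b^{-2})$, and $\Pi$ is comparable to $be^b$. So wherever $\eta\ne0$,
\[
(\phi\partial_b^2+\partial_b+Cb^{-2})|\eta|\ge-Ce^{-b}.
\]
For large $b$, both $e^{-3b/4}$ and $1+b^{-1/2}$ are positive strict supersolutions of this operator. By the maximum principle, $|\eta|\le C'e^{-3b/4}+\varepsilon(1+b^{-1/2})$ for large $b$, with $C'$ independent of $\varepsilon>0$. This bounds $\eta$, and integration of (\ref{jac}) bounds $\eta'$. To get (\ref{dT}), differentiate (\ref{T}) and integrate by parts.
\end{proof}

\begin{thm}\label{nonpos}
If all $\lambda_i\le0$, then $\sigma:\Pp\to(0,\infty)^r$ is a diffeomorphism. In particular $\N\equiv1$.
\end{thm}

\begin{proof}
In view of Proposition \ref{proper}, it suffices to show that a variation with $\delta\sigma=0$ is trivial. First, $|p|^2<1$ for all $t$, because
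\[
\tfrac12(|p|^2)^\cdot=\ip ap-\xi|p|^2<\xi(1-|p|^2).
\]
Now use $Y=g_1V=e^{b+2\chi}F\in[0,\infty)$ as independent variable. Put $B=e^b$, $P=Vp$ and $\varpi=g_1(\theta+2p_1)$. Then $\dot Y=V\varpi$, $\dot\varpi=g_1(2-|p|^2)$ and $V^2=BY$. Regard $U$ as a function of $q$ and $B$, and let
\[
\mathcal H=\frac1\varpi\Bigl(U+\frac{|P|^2}{BY}\Bigr).
\]
The equations become
\[
q_Y=\tfrac12\nabla_P\mathcal H,\quad P_Y=-\tfrac12\nabla_q\mathcal H,\quad B_Y=-\mathcal H_\varpi,\quad\varpi_Y=\mathcal H_B .
\]
Taking variations at fixed $Y$, set $J=2\ip{\delta P}{\delta q}-\delta\varpi\,\delta B$. Then $J_Y$ is the Hessian of $\mathcal H$ in $(P,\varpi)$ minus its Hessian in $(q,B)$. That is,
\[
\frac\varpi2J_Y=U\frac{\delta\varpi^2}{\varpi^2}+\frac{|\delta P-P\,\delta\varpi/\varpi|^2}{BY}+(1-|p|^2)\frac{\delta B^2}{B^2}-2\ip{y\,\delta q}{\delta q}.
\]
Every term on the right is nonnegative.

At $Y=0$ we always have $P=0$ and $\varpi=2$, so $J=0$ there. By Lemma \ref{decay}, (\ref{dF}) and $\delta\sigma_1=0$, the variations of $q,m,F,\chi$ at fixed $b$ are $O(e^{-3b/4})$. We have $\varpi=e^\chi(U+F|m|^2)$, $P/B=e^\chi Fm$ and $(\log Y)'\ge1$. So at fixed $Y$ the quantities $\delta q$, $\delta\varpi$, $\delta P/B$ and $\delta B/B$ are $O(e^{-2b/3})$. Hence $J\to0$ at infinity.

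It follows that $\delta\varpi$, $\delta P$ and $\delta B$ vanish identically. Then $\delta q$ is constant, hence zero.
\end{proof}

\section{\bf Factors of positive scalar curvature}

\begin{thm}\label{main}
Let $M_2,\dots,M_r$ be closed Einstein manifolds of positive scalar curvature. Assume that $r=2$, or that $d_i\ge5$ for all $i\ge2$. Then there is a smooth function $\Theta:(0,\infty)^{r-1}\to(0,\infty)$ for which $(\ref{count})$ holds. It satisfies $\Theta<2/\tau$, and $\tau\Theta\to2$ as $\tau\to\infty$.
\end{thm}

These hypotheses are in force throughout this section. Integrals without limits or differential are taken over $(b_0,\infty)$ with respect to $db$. When $r=2$ we write $d=d_2\ge2$ and treat vectors as scalars, so that $x=dm$. Define
\[
\sC(m)=m-m\otimes m,\qquad G(m)=\tfrac13\ip m{m^2}-\tfrac14|m|^4,
\]
and let $k=\nabla G=\sC(m)m=m^2-|m|^2m$. Differentiating $Fm'=a-Um$ and using $a=Um-Fs$, we find
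\begin{equation}\label{sprime}
s'=(1+|m|^2-2\sC)s-\frac2\phi(s-k),\qquad k'=(|m|^2-2\sC)s .
\end{equation}
Thus $(\Pi^2(s-k))'=\Pi^2s$, that is,
\begin{equation}\label{memory}
s=k+\K s,\qquad\K f:=\Pi^{-2}\int_{b_0}^b\Pi^2f .
\end{equation}
In particular $s_0=k_0$. If $r=2$, then $k=m^2(1-x)>0$, and therefore $s\ge k>0$.

The following algebraic lemma applies to both $m$ and $\ell$.

\begin{lemma}\label{algebra}
Let $r\ge3$, $d_i\ge5$, $m_i>0$ and $\sum d_im_i<1$. Then
\begin{itemize}
\item[(i)] $|m|^2\le\frac15$, $\ 0\le\sC(m)\le\frac1{10}$, and $2\sC(m)-|m|^2\le\frac1{10}$;
\item[(ii)] $|k|^2\le27/128000$ and $80|k|^2\le12G$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x_i=d_im_i$ and $w_i=5m_i\le x_i$. Order the indices so that $m_2\ge m_3\ge\cdots$.

(i) The first bound is clear, and $\sC\ge0$ by Cauchy--Schwarz. Let $\Lambda>m_3$ be an eigenvalue of $\sC$ with eigenvector $\eta$. Then $(m_i-\Lambda)\eta_i=m_i\ip m\eta$, which forces $\ip m\eta\ne0$. It follows that $\sum x_i/(m_i-\Lambda)=(1-x)/\Lambda$. Hence
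\[
0<\frac{x_2}{m_2-\Lambda}\le\frac{1-x_2}{\Lambda-m_3},
\]
so $\Lambda\le(1-x_2)m_2+x_2m_3$. Consequently every eigenvalue satisfies $5\Lambda\le w_2(1-w_2+w_3)$. Since $w_3\le1-w_2$, this is at most $\frac12$. Since $5|m|^2\ge w_2^2+w_3^2$, we also get
\[
5(2\Lambda-|m|^2)\le2w_2(1-w_2)-(w_2-w_3)^2\le\tfrac12 .
\]

(ii) Let $w$ be a random variable that takes the value $w_i$ with probability $x_i$, and $0$ otherwise. Let $\bar w$ be its mean, $S$ its variance and $M=w_2$ its maximum. Then $\bar w\ge M^2$ and
\[
125|k|^2=\mathbb E[w(w-\bar w)^2],\qquad300\,G=4S+\bar w^2 .
\]
Cauchy--Schwarz with weight $M-w$ gives $S^2\le(M-\bar w)(MS-125|k|^2)$. So
\[
125|k|^2\le MS-\frac{S^2}{M(1-M)}\le\frac{M^3(1-M)}4\le\frac{27}{1024}.
\]
Maximising over $S$ again, we obtain
\[
2000|k|^2-4S\le\tfrac14(4M-1)_+^2M(1-M)\le M^4\le\bar w^2 .
\]
The middle step uses $4M^3-(4M-1)^2(1-M)=(2M-1)^2(5M-1)$.
\end{proof}

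\begin{prop}\label{stable}
The form $Q(\eta)=\int\Pi|\eta'|^2+\Pi'\ip{\sB\eta}\eta$ is positive definite on Lipschitz functions with $\eta,\eta'=O(e^{-3b/4})$.
\end{prop}

\begin{proof}
For a bounded symmetric operator $\sA(b)$, integration by parts gives
\[
Q(\eta)=\int\Pi|\eta'+\sA\eta|^2+\ip{\mathsf W\eta}\eta,\qquad\mathsf W=(\Pi\sA)'+\Pi'\sB-\Pi\sA^2 .
\]
We choose $\sA$ so that $\mathsf W\ge2E$. Recall from (\ref{Pi}) that $\Pi'>(1-|m|^2)\Pi$.

If $r\ge3$, take $\sA=\frac15+2\sC(m)$. By (\ref{Pi}) and (\ref{jac}), $\mathsf W=\frac15\Pi'+2E-\Pi\sA^2$. Lemma \ref{algebra} gives $\sA^2\le\frac4{25}$ and $\Pi'\ge\frac45\Pi$, so $\mathsf W\ge2E$.

If $r=2$, take $\sA=1-x$. Here
\begin{equation}\label{Bscalar}
\sB=(4x-2)\ell-2xm+2/U,\qquad\ell=m-\phi s .
\end{equation}
Therefore
\[
\frac{\mathsf W-2E}{\Pi'}=(1-x)(1-2m)+\phi\bigl[(d+2-4x)s-(1-x)^2\bigr].
\]
Now use $s\ge m^2(1-x)$, $\ d+2-4x\ge d-2x>0$ and $x\ge2m$. They show that the right side is at least $(1-x)(1-2m)\bigl(1-\phi(1-mx)\bigr)\ge0$.
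\end{proof}

By Lemma \ref{decay} and Proposition \ref{stable}, a variation with $\delta b_0=0$ and $\delta\ts=0$ is trivial. So by Lemma \ref{degree},
\begin{equation}\label{coords}
(b_0,\log\ts):\Pp\to\R^r\quad\text{is a diffeomorphism.}
\end{equation}
Fix $\ts$ and regard $T$ as a function of $b_0\in\R$. By (\ref{tau}) and Proposition \ref{proper}, $T\to\infty$ as $|b_0|\to\infty$. Our goal is to show that
\[
\mathcal T:=\frac{d^2\log T}{db_0^2}>0\quad\text{at every critical point of }T.
\]
Let $\eta$ be the variation with $\delta b_0=1$, so that $L\eta=s$. By (\ref{dT}),
\begin{equation}\label{first}
\frac{d\log T}{db_0}=\psi-\E,\qquad\E:=2\int\ip s\eta=2Q(\eta)\ge0 .
\end{equation}
We write $\mu=\ip m\eta$ and $\vartheta=-\eta'$. Then (\ref{jac}) gives
\begin{equation}\label{vartheta}
\Pi\vartheta=m_0-m-\int_{b_0}^b\Pi'\sB\eta,\qquad\vartheta_0=k_0-\sB_0\eta_0 .
\end{equation}

\begin{prop}\label{second}
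At a critical point of $T$,
\[
\mathcal T=12G(m_0)+12\ip{k_0}{\eta_0}-6\ip{\sB_0\eta_0}{\eta_0}-6\int|\vartheta|^2-\E-\tfrac32\E^2+\mathcal R,
\]
where
\[
\mathcal R=\int8E\ip{y\eta}{\eta^2-3\mu\eta}+16\Pi'\mu^3+12\Pi\ip s\eta\bigl(\ip\eta\vartheta-2\mu^2\bigr).
\]
\end{prop}

\begin{proof}
As a function of $(b_0,q_0)$, the quantity $\psi$ has $\partial_{b_0}\psi=|m_0|^4-\psi^2$ and $\nabla_{q_0}\psi=4k_0$. Since $\delta q_0=m_0+\eta_0$ and $\psi=\E$, we get
\begin{equation}\label{dpsi}
\delta\psi=12G(m_0)-\E^2+4\ip{k_0}{\eta_0}.
\end{equation}
Next put
\[
I=\Pi|\eta'|^2-4\Pi\mu\ip m{\eta'}-2E\ip{y\eta}\eta .
\]
Then $\Pi|\eta'|^2+\Pi'\ip{\sB\eta}\eta=I+2(\Pi\mu^2)'$, so $Q(\eta)=\int I$. By Proposition \ref{stable}, for each $b_0$ the functional $\int4\ip s\eta-2I$ is maximised by the solution of $L\eta=s$, with maximum $\E$. Hence we may compute $\delta\E$ by differentiating this integral with $\eta$ held fixed, after continuing $\eta$ analytically past $b_0$. Proposition \ref{smooth} and Lemma \ref{decay} justify differentiation under the integral sign, and also the integrations by parts below.

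Let $\gamma=-2\int_b^\infty\ip s\eta$ and $\kappa=\mu+\gamma/2$. Then $\gamma_0=-\E$ and $\kappa'=\ip m{\eta'}$. As $\delta\sigma_1=0$, we have $\delta\chi=2\kappa$. Using (\ref{dF}), the coefficients vary by
\[
\delta m=\eta',\quad\delta y=-2y\eta,\quad\delta E=(\gamma-1+2\mu)E,\quad\delta\Pi=(\gamma-1)\Pi-1 .
\]
This yields
\begin{multline*}
\delta\E=4\ip{\eta'-k-Ey\eta}\eta_0+\E+\int\Bigl[6|\eta'|^2-8\mu\kappa'-2\gamma I\\
+8E\ip{y\eta}{\mu\eta-\eta^2}+8\Pi\bigl(\kappa'\ip\eta{\eta'}+\mu|\eta'|^2\bigr)\Bigr].
\end{multline*}
Testing $L\eta=s$ against $\kappa\eta$ gives
\[
\int\Pi\kappa'\ip\eta{\eta'}=\int\kappa\ip s\eta-\kappa I+2\Pi\mu^2\kappa' .
\]
Since $\ip s\eta=\kappa'-\mu'$, we have $8\int(\kappa\ip s\eta-\mu\kappa')=4\mu_0^2-\E^2$. Also $4\mu^2-4E\ip{y\eta}\eta=2\ip{\sB\eta}\eta$ at $b_0$. With (\ref{vartheta}) we arrive at
\begin{multline*}
\delta\E=-8\ip{k_0}{\eta_0}+6\ip{\sB_0\eta_0}{\eta_0}+\E-\E^2\\
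+\int6|\eta'|^2-6\gamma I+8E\ip{y\eta}{3\mu\eta-\eta^2}+48\Pi\mu^2\kappa' .
\end{multline*}
Testing against $\gamma\eta$ gives $\int\gamma I=-\frac14\E^2+\int\Pi\gamma'(2\mu^2+\ip\eta\vartheta)$. Finally, $48\int\Pi\mu^2\kappa'=\int24\Pi\mu^2\gamma'-16\Pi'\mu^3$. Substituting these two identities and subtracting from (\ref{dpsi}) proves the formula.
\end{proof}

From here on we work at a critical point. To state the basic estimates, let $z=\log(1+\Pi)$ and
\[
\nu(z)=\frac{2e^z(e^z-1-z)}{(e^z-1)^2},\qquad H(z)=\int_0^z\nu\,dz=2\Bigl(z-1+\frac z{e^z-1}\Bigr).
\]
One checks that $\nu=1+\Pi^{-2}\int_0^z\Pi^2\nu\,dz$ and $\nu\le\min(2,e^z)$. Hence $H\le\Pi$ and $H^2\le4z^2\le4\Pi$. Since $H/\Pi=-2\frac d{dz}\frac z{e^z-1}$, we also have
\begin{equation}\label{ints}
\int_0^\infty\frac H\Pi\,dz=2,\qquad\int_0^\infty\frac{H^2}\Pi\,dz=\frac{2\pi^2}3-2<4.58 .
\end{equation}

\begin{lemma}\label{apriori}
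At a critical point of $T$, the following hold for all $b\ge b_0$:
\[
|a|^2\le2U,\qquad z'\ge1,\qquad\phi\le1,\qquad|s|\le k_*\nu,\qquad|m_0-m|\le k_*H,
\]
where $k_*=\sup|k|$.
\end{lemma}

\begin{proof}
By (\ref{first}) we have $\psi\ge0$, that is, $|a_0|^2\le2U_0$. This inequality persists, because
\[
(|a|^2-2U)'=4\sum d_im_ia_i(2-a_i)-4\le4(x-1)<0 .
\]
By (\ref{Pi}), $(\Pi'-\Pi)'=E(2-2\ip am+U|m|^2)\ge E(2-|a|^2/U)\ge0$. So $\Pi'\ge1+\Pi$, which gives $z'\ge1$ and $\phi\le1$. The operator $\K$ therefore has a positive kernel bounded by $e^{-2(b-\tilde b)}$, and $1+\K\nu\le\nu$. Iterating (\ref{memory}) gives $|s|\le k_*\nu$, and integration gives the last bound.
\end{proof}

We shall often use that $db\le dz$.

\begin{prop}\label{two}
If $r=2$, then $\mathcal T>0$ at every critical point.
\end{prop}

\begin{proof}
\emph{Step 1: $\eta\ge0$ and $\vartheta\ge0$.} Since $s>0$, testing $L\eta=s$ against the negative part of $\eta$ shows that $\eta\ge0$. Let $D=2Em/s-\Omega$. From (\ref{Pi}), (\ref{sprime}) and (\ref{Bscalar}) we compute
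\[
Lm=sD,\qquad D'=\frac{4E\ell(s-k)}{\phi s^2}\ge0 .
\]
Put $\zeta=\eta/m$ and $K=-\Pi m^2\zeta'$. Then $K_0=0$ and $K'=ms(1-D\zeta)$. If $K$ were negative somewhere, there would be a point where both $K$ and $K'$ are negative, so that $D\zeta>1$. From that point on $\zeta$ and $D\zeta$ would increase and $K$ would decrease. This contradicts $\zeta\to0$. Hence $\zeta'\le0$, and $\vartheta=s\zeta-m\zeta'\ge0$.

\emph{Step 2: $\sB\ge-\frac16$ and $\mathcal R\ge0$.} We have $k/m\le\frac18$. As long as $s\le m/2$, we have $(\Pi^2m)'\ge\frac32\Pi^2m$, so (\ref{memory}) gives $s/m\le\frac18+\frac13<\frac12$. Hence $s<m/2$ always, and $m/2\le\ell\le m$.

Next, $xUm\le2$. This holds at $b_0$. Where equality holds,
\[
(\log(xUm))'=2/U-2x\ell-2s/m<0,
\]
so the inequality persists. By (\ref{Bscalar}) we now have $\sB\ge(4x-2)\ell-xm$. This is at least $m(3x-2)$ if $x\le\frac12$, and at least $m(x-1)$ if $x\ge\frac12$. Thus $\sB\ge-1/(3d)\ge-\frac16$.

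Using $\Pi s=E(Um-a)$, we can write
\[
\mathcal R=d\int8E\eta^3\bigl[y(1-3x)+x^2(3a-Um)\bigr]+12d\,\Pi s\eta^2\vartheta .
\]
The bracket is clearly nonnegative for $x\le\frac13$. For $x\ge\frac13$ it equals $a(1-3x+3x^2)+(3x-1)-x^2Um$. Since $a\ge Um/2$ and $1\ge xUm/2$, this is at least $\frac12Um(1-2x)^2$. So $\mathcal R\ge0$.

\emph{Step 3: a pointwise bound.} Let $\bar k$ be the maximum of $m^2(1-dm)$ over $0\le m\le m_0$. Then $k\le\bar k\le4/(27d^2)$. By Lemma \ref{apriori}, $m_0-m\le2\bar k(z-1+e^{-z/2})$.

Let $c$ be the least constant such that $\vartheta\le\frac c2\bar ke^{-z/2}$. It is finite by Lemma \ref{decay}, and $\eta\le c\bar ke^{-z/2}$. With $w=e^{z/2}$, equation (\ref{vartheta}) gives
\[
(w^2-1)\vartheta/\bar k\le4\log w-2+2/w+\tfrac c3(w-1).
\]
The function $\frac79(w-1)+\frac{13}3(1-1/w)-4\log w$ is nonnegative for $w\ge1$. Indeed, it vanishes at $w=1$, and its only local minimum is at $w=(18+\sqrt{51})/7$, where its value is $0.028\ldots$ Therefore
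\[
\frac{2w\vartheta}{\bar k}\le\frac{14}3+\Bigl(c-\frac{14}3\Bigr)\frac{2w}{3(w+1)},
\]
which forces $c\le\frac{14}3$. It follows that
\[
\E=2d\int(m_0-m)\vartheta\le28\,d\bar k^2\le\tfrac{56}{729}<\tfrac1{13},\qquad\E+\tfrac32\E^2<32\,d\bar k^2 .
\]

\emph{Step 4: conclusion.} Put $\alpha=(k_0+\vartheta_0)/\bar k$ and $R=m_0^3(4-3x_0)/\bar k^2$. By (\ref{vartheta}) and Step 3,
\[
\int\vartheta^2-2k_0\eta_0+\sB_0\eta_0^2=\int\vartheta(\vartheta-\alpha\bar k)\le\bar k^2\bigl(\tfrac73-\alpha\bigr)_+^2 .
\]
Proposition \ref{second} now gives
\[
\mathcal T/(d\bar k^2)>R-32-6\bigl(\tfrac73-\alpha\bigr)_+^2 .
\]
Suppose $x_0\le\frac23$. Then $\bar k=k_0$ and
\[
R=\frac{d(4-3x_0)}{x_0(1-x_0)^2}\ge d(9+6\sqrt3)>38 .
\]
Also $\sB_0=m_0(3x_0-2)+\E<\frac1{13}$, so $\vartheta_0\ge(1-\frac{14}{39})\bar k$. Hence $\alpha\ge\frac32$, and $32+6(\frac56)^2<38$.

Suppose $x_0\ge\frac23$. Then $R=\frac{729}{16}d\,x_0^3(4-3x_0)$, which increases with $x_0$, and $\alpha\ge\frac{27}4x_0^2(1-x_0)$. For $x_0\le\frac34$ we have $R\ge54$ and $\alpha>\frac56$, and $32+6(\frac32)^2<54$. For $x_0\ge\frac34$ we have $R>67>32+6(\frac73)^2$. In every case $\mathcal T>0$.
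\end{proof}

For $r\ge3$ the maximum principle of Step 1 is not available, and we use integral estimates instead.

\begin{prop}\label{three}
If $r\ge3$ and all $d_i\ge5$, then $\mathcal T>0$ at every critical point.
\end{prop}

\begin{proof}
\emph{Step 1: the main term.} By the kernel bound in the proof of Lemma \ref{apriori}, $\K$ has norm at most $\frac12$ on $L^2(b_0,b)$. Therefore
\[
G(m_0)-G(m(b))=\int_{b_0}^b\ip{s-\K s}s\ge0 .
\]
Lemma \ref{algebra} then gives
\begin{equation}\label{mainterm}
12G(m_0)\ge80k_*^2,\qquad0<k_*^2<0.000211 .
\end{equation}

\emph{Step 2: energy estimates.} We have $\sB=2/U-2\sC(\ell)-2\phi^2s\otimes s$. Here $|\ell|^2\le2/U\le\frac15$, because $U>\sum_{i\ge2}d_i\ge10$. Also $2\phi^2|s|^2\le8k_*^2<0.002$. By Lemma \ref{algebra},
\[
-0.102\le\sB\le0.2,\qquad\text{so}\qquad\sB^2\le0.098\,\sB+0.0204 .
\]
Let $X^2=\int\Pi|\vartheta|^2$. Since $\int\Pi'|\eta|^2=2\int\Pi\ip\eta\vartheta$ and $\Pi\le\Pi'$, we have $\int\Pi'|\eta|^2\le4X^2$. With (\ref{ints}) this gives
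\[
0.592X^2\le Q(\eta)=\int\ip{m_0-m}\vartheta\le2.141\,k_*X .
\]
Hence $X\le3.62k_*$ and $\E+\frac32\E^2<16k_*^2$. Moreover
\[
\int\Pi'|\sB\eta|^2\le0.098\,(2.141k_*X-X^2)+0.0816X^2\le\bigl(\tfrac34k_*\bigr)^2,
\]
since the middle expression increases with $X$ on $[0,3.62k_*]$.

\emph{Step 3: splitting $\vartheta$.} Let $f=(1-\K)^{-1}1$, so that $1\le f\le\nu$. By (\ref{sprime}) and Lemma \ref{algebra}, $|k-k_0|\le\frac15k_*H$. As $H$ is increasing, (\ref{memory}) gives $|s-fk_0|\le\frac15k_*H\nu$. By (\ref{vartheta}), we may thus write $\vartheta=\omega k_0+\vartheta_1+\vartheta_2$, where
\[
0\le\omega=\frac1\Pi\int_{b_0}^bf\le\frac H\Pi\le1,\qquad|\vartheta_1|\le\frac{k_*H^2}{10\,\Pi},\qquad\vartheta_2=-\frac1\Pi\int_{b_0}^b\Pi'\sB\eta .
\]
So $|\vartheta_1|\le0.4k_*$ and $\int|\vartheta_1|\le0.458k_*$. By Fubini, Cauchy--Schwarz and $\int_0^\infty\log^2(1+1/\Pi)\,d\Pi=\pi^2/3$,
\[
\int|\vartheta_2|\le\int_0^\infty|\sB\eta|\log(1+1/\Pi)\,d\Pi\le\frac34\cdot\frac\pi{\sqrt3}\,k_*<1.361k_* .
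\]
From (\ref{vartheta}) and (\ref{ints}) we deduce $|\eta|\le\int|\vartheta|\le3.4k_*$, and then $|\vartheta_2|\le0.68k_*$. Thus $\bar\vartheta=\vartheta_1+\vartheta_2$ satisfies $|\bar\vartheta|\le1.08k_*$ and $\int|\bar\vartheta|\le1.82k_*$. Since $\eta_0=\int\vartheta$,
\begin{align*}
6\int|\vartheta|^2-12\ip{k_0}{\eta_0}&=\int6|\bar\vartheta|^2-12(1-\omega)\ip{k_0}{\bar\vartheta}-6\omega(2-\omega)|k_0|^2\\
&\le(6\cdot1.08+12)\cdot1.82\,k_*^2<34k_*^2 .
\end{align*}
In addition, $6\ip{\sB_0\eta_0}{\eta_0}\le1.2\cdot3.4^2k_*^2<14k_*^2$.

\emph{Step 4: the remainder.} Both $|\eta_i|$ and $|\mu|$ are at most $|\eta|/\sqrt5<0.0222$. Also $y_i\le a_i^2/4\le U/10$ by Lemma \ref{apriori}. So the first two terms of $\mathcal R$ contribute at most
\[
0.0222\,\bigl(\tfrac{32}{10}+\tfrac{16}5\bigr)\int\Pi'|\eta|^2<7.5k_*^2
\]
in absolute value. For the third term, $|\ip s\eta|\le6.8k_*^2$ and $\int\Pi(|\eta||\vartheta|+2\mu^2)\le3.6X^2$. By (\ref{mainterm}) it contributes less than $k_*^2$. Hence $|\mathcal R|<9k_*^2$.

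Proposition \ref{second} now gives $\mathcal T>(80-34-14-16-9)k_*^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $\ts$, the function $T(b_0)$ tends to infinity at both ends of $\R$. By Propositions \ref{two} and \ref{three}, all its critical points are nondegenerate minima. So it has exactly one, and it is strictly monotone on either side of it. Let $1/\Theta(\ts)$ be the minimum value. Then (\ref{count}) follows from (\ref{coords}), and $\Theta$ is smooth by the implicit function theorem. The remaining claims follow from Theorem \ref{general}.
\end{proof}

\begin{rmk}
The function $v$ is determined by the soliton, and its critical set is the zero section. Up to a fixed factor, $e^{b_0}$ is the $e^v$-weighted volume of this set. So the two solitons with $\sigma_1<\Theta$ are not related by any isometry that preserves $\nabla u$. For $\R^2\times S^2$, the theorem explains the degree zero found in \cite{Raj}: the cone map is a single fold.
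\end{rmk}

\section{\bf Low-dimensional examples}

We finish by showing that (\ref{count}) fails for $r=3$ and $d_2=d_3=4$, among other cases. The cause is the oscillation about the Ricci-flat cone in low dimensions, which was exploited by B\"ohm \cite{Bo} and by Angenent and Knopf \cite{AK}. We combine it with a count of zeros in the manner of Rabinowitz \cite{Rab}.

\begin{thm}\label{many}
Let $r=3$, $\lambda_2,\lambda_3>0$ and $d_2+d_3\le8$. Fix $\ts$ with $\lambda_2/\sigma_2^2=\lambda_3/\sigma_3^2$. Then $\N(\sigma_1,\ts)\to\infty$ as $\sigma_1\to0$.
\end{thm}

\begin{proof}
After rescaling $h_2$ and $h_3$ we may assume that $\lambda_2=\lambda_3$ and that the prescribed slopes are $\ts=(\varsigma,\varsigma)$. Let $d=d_2+d_3$, and let $\Pp^+$ be the half-space $q_2(0)\ge q_3(0)$ in $\Pp$. Its boundary consists of the solitons with $r=2$ over $M_2\times M_3$. By (\ref{coords}), the boundary has global coordinates $(b_0,\log\sigma_2)$.

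For each point of $\Pp^+$, let $\varphi$ be the regular solution of
\[
\phi\varphi''+\varphi'+\frac{2\bar y}U\varphi=0,\qquad\varphi_0=1,\qquad\bar y=\frac{y_3-y_2}{2(q_2-q_3)},
\]
where $\bar y=y_2$ at points with $q_2=q_3$. Then $q_2-q_3=(q_2(0)-q_3(0))\varphi$. We have $\bar y/U=O(b^{-2})$ locally uniformly on $\Pp^+$. So $\varphi_\infty=\lim\varphi$ exists and is continuous on $\Pp^+$. As $1+b^{-1/2}$ is a supersolution for large $b$, the function $\varphi$ has at most one zero in $(b_1,\infty]$, where $b_1$ is locally uniform.

Let $Z_j\subset\Pp^+$ be the set where $\varphi_\infty=0$ and $\varphi$ has exactly $j$ finite zeros. The number of finite zeros is locally constant where $\varphi_\infty\ne0$. Near $Z_j$ it is $j$ if $(-1)^j\varphi_\infty\ge0$, and $j+1$ otherwise. Define $\Phi_j=\pm\min(1,{\rm dist}(\cdot,Z_j))$, with the plus sign exactly where $\varphi$ has more than $j$ finite zeros. Then $\Phi_j$ is continuous, and its zero set is $Z_j$.

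Consider the line $\sigma_2=\varsigma$ in $\partial\Pp^+$. As $b_0\to\infty$, Lemma \ref{est} gives $v_0\to\infty$ and $y(0)\to0$. Lemma \ref{basic} gives $y\le y(0)v_0/v$, and $\Delta_vv^{-1/2}\le-\frac12v^{-1/2}$ once $v_0\ge3$. Hence $1+(v_0/v)^{1/2}$ is a supersolution on the whole half-line when $b_0$ is large. Then $\varphi>0$ and $\varphi_\infty>0$, so $\Phi_j<0$.

As $b_0\to-\infty$, Lemma \ref{est} and (\ref{tau}) show that $v_0$ stays bounded and $y(0)\to\infty$. On bounded ranges of $b-b_0$, both $y/U$ and $m$ therefore tend to $1/d$. So $\phi$ tends to a solution of $\phi'=1-(1-1/d)\phi$, whose limit at infinity is $d/(d-1)$. The equation $\frac d{d-1}\varphi''+\varphi'+\frac2d\varphi=0$ is oscillatory, because $d\le8$. Hence the number of zeros of $\varphi$ tends to infinity, and $\Phi_j>0$ for very negative $b_0$.

It follows that the map $\mathcal F=(\log(\sigma_2/\varsigma),\Phi_j)$, restricted to $\partial\Pp^+$, has compact zero set and degree $\pm1$. Let $\varepsilon>0$ be less than the minimum of $\sigma_1$ on that zero set. Every zero of $\mathcal F$ in $\Pp^+$ has $\ts=(\varsigma,\varsigma)$. By (\ref{tau}) and Proposition \ref{proper}, the zeros with $\sigma_1\ge\varepsilon$ form a compact set. If none of them had $\sigma_1=\varepsilon$, this set would also be open in $\mathcal F^{-1}(0)$. Homotopy invariance in the parameter $q_2(0)-q_3(0)\in[0,\infty)$ would then force the degree on $\partial\Pp^+$ to vanish, a contradiction.

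So for each $j$ and all sufficiently small $\varepsilon$, there is a soliton with slopes $(\varepsilon,\varsigma,\varsigma)$ for which $g_2-g_3$ has exactly $j$ zeros.
\end{proof}

\begin{rmk}
We have not determined $\N$ exactly when $r\ge3$ and some positive factor has dimension at most $4$, or when positive and nonpositive factors are mixed. Theorem \ref{general} applies in those cases, but we do not know whether the values of $\sigma_1$ that occur for a given $\ts$ always form an interval.
\end{rmk}

\end{document}
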